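# Autocorrelation times of the meron-cluster algorithm for the quantum antiferromagnetic Heisenberg model in a magnetic field

Claude

*Autonomous unpublished manuscript*

**Abstract.** The meron-cluster algorithm controls the sign problem of the antiferromagnetic Heisenberg model in a uniform field by giving each meron a weight $q\le1$. Its efficiency has been known only from simulations. We prove that its autocorrelation time is polynomial in the space-time volume and in $1/q$, on every bipartite lattice and down to arbitrarily low temperature. If the field is spread over all time slices and the updates are made in random order, the bound is $O(q^{-2})$ sweeps, independently of volume and temperature. For a symmetric Trotter decomposition, the choice $q=1/(10\beta BV)$ keeps more than 70% of the configurations free of merons, so the magnetization is computed in polynomial time. On a fixed lattice at the critical field, $B_{\rm c}=2$ in one dimension and $B_{\rm c}=4$ in two, the $q^{-2}$ law is sharp. There the best autocorrelation time compatible with a bounded meron number is of order $\beta^2$, and forbidding merons makes it exponential in $\beta$.

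## 1. Introduction

A sign problem that has been removed from the estimators of a Monte Carlo method can return as an exponentially long autocorrelation time. The meron-cluster algorithm (MCA) [1, 2] cancels signs exactly by identifying the clusters, called merons, whose flip reverses the sign. Only configurations without merons contribute to the magnetization, and the others are suppressed by a weight $q$ per meron. To solve the sign problem, a single value of $q$ must make the zero-meron sector likely and the dynamics fast.

Palma and Riveros [3] applied the MCA to the antiferromagnetic Heisenberg (AFH) model in one and two dimensions. Their magnetization curves place the transitions near the exactly known saturation fields $2J$ and $4J$. They also measured an integrated autocorrelation time of about 2890 sweeps, for 64 sites at $\beta=16$ and $B=0.5$. This is much longer than for directed loops [4], and it leaves open how the cost grows with size and inverse temperature. The question matters because the ordinary loop algorithm slows down exponentially in a field, already for two spins [5].

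Rigorous results concern other algorithms. They cover XY-type ferromagnets [6], loop updates on star-like graphs [7], and models with a convergent polymer expansion [8]. Quantum algorithms for bipartite antiferromagnets follow from the spectral gap opened by a small ordering field [9, 10]. The closest work is that of Chen and Liu [11] on counting common bases of two matroids (see also [12]). Their method approximates six-vertex partition functions and the ground state energy of bipartite antiferromagnets in polynomial time. It relaxes hard constraints to penalties and learns auxiliary fields by convex optimization. A related relaxation is used for Hubbard models in [13]. The existence of some polynomial-time algorithm is therefore not the new point here.

In this paper we prove upper and lower bounds for the MCA itself. To our knowledge they are the first such bounds, and they determine the dependence on $q$ exactly. The key observation is that meron reweighting is equivalent to a staggered transverse field of strength $qB$. This turns the ensemble into a gas with soft exclusion, to which a Bochner argument of the kind used in [11] applies. We then transfer the resulting inequality to the cluster variables without losing a factor of the volume. No simulations are reported.

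## 2. The meron-cluster algorithm

Consider $V$ spins $1/2$ on a bipartite lattice, with $(-1)^x=\pm1$ on even and odd sites, and

$$
H=\sum_{\langle x,y\rangle}J_{xy}\,\vec S_x\cdot\vec S_y-BM,\qquad M=\sum_xS^1_x,\qquad 0\le J_{xy}\le J. \tag{2.1}
$$

The bonds are divided into $D\ge2$ perfect matchings. For periodic chains and square lattices of even side, $D=2d$. Any bipartite graph takes this form after adding free spins and zero couplings. With Trotter step $\epsilon=\beta/N$, we assume throughout

$$
\beta BV\ge1,\qquad \epsilon(DJ+B)\le\ln2. \tag{2.2}
$$

The second condition holds for the values $\epsilon=0.05$, $J=1$, $B<6$ used in [3]. Physical averages refer to the discretized model.

A Trotter step applies the matchings as successive layers of plaquettes, each matching for a total time $\epsilon$. We call the order *symmetric* if it is cyclically $1,2,\dots,D,\dots,2$, with step $\epsilon/2$ in the repeated layers. For the chain, the usual order is symmetric.

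Let $L_t$ be the total number of layers. The four corners of a plaquette are its *legs*. A *link* joins the two legs on one site that face each other in consecutive layers. There are $n=VL_t$ links and $n/2$ plaquettes.

On link $l$ the field acts as $\exp[\ln(1+t_l)S^1]$. Since $M$ commutes with every exchange term, the following two placements describe the same physical system.

- **Spread field:** every link has $t_l=t=e^{\beta B/L_t}-1$. We put $t_*=t$.
- **Sliced field**, as in [2, 3]: one slice of links per Trotter step has $t_l=e^{\epsilon B}-1$, and the others have $t_l=0$. We put $t_*=1/n$.

By (2.2), every nonzero $t_l$ lies in $[t_*,1]$.

The spins $s$ are quantized along axis 3. A plaquette has either the time-like break-up or the space-like one, which we call a *bar*. A link is either connected or *cut*. The weights of [2, 3] give a cut the relative weight $t_l/2$ and a bar the relative weight

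$$
b_p=\tfrac12\left(e^{\epsilon_pJ_p}-1\right)\le\tfrac12,
$$

where $\epsilon_p$ and $J_p$ are the step and coupling of the plaquette.

Let $\omega$ be the set of bars and cuts. Its clusters are closed loops and open strings that end at cuts. A spin configuration is compatible with $\omega$ if $(-1)^xs$ is constant on each cluster.

The sign counts the plaquettes on which two spins are exchanged. Each exchange reverses one even spin. By periodicity in time, the number of exchanges therefore has the parity of the number of spin reversals at even cuts. Hence **a meron is an open string with one even and one odd end**. The number $\mathcal N$ of merons is even.

The MCA samples compatible pairs with weight $\nu(s,\omega)\propto q^{\mathcal N}\prod_{p\in\omega} b_p\prod_{l\in\omega}(t_l/2)$. There are as many open strings as cuts, so summing over $s$ gives

$$
\pi(\omega)=\frac1{Z_q}\,2^{C(\omega)}q^{\mathcal N(\omega)}\prod_{p\in\omega}b_p\prod_{l\in\omega}t_l, \tag{2.3}
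$$

where $C$ counts closed loops. A new cut creates either no merons or two, and never creates a closed loop. Thus

$$
\pi(\omega+l)\le t_l\,\pi(\omega). \tag{2.4}
$$

The update $P_i$ at a plaquette or link $i$ keeps $s$ fixed. If both break-ups are compatible with $s$, it proposes one in proportion to its relative weight. It accepts with probability $\min(1,q^{\mathcal N'-\mathcal N})$. This is a reversible two-state chain whose two transition probabilities sum to at most 1, so $0\le P_i\le1$ on $L^2(\nu)$.

We analyse two kinds of sweep.

- **Fixed order**, the usual implementation [2, 14]: apply every $P_i$ once, then flip each cluster with probability $1/2$.
- **Random order:** repeat the following $3n/2$ times. Choose $i$ uniformly, flip each cluster touching $i$ with probability $1/2$, and apply $P_i$.

For an observable $F(\omega)$ with normalized autocorrelation function $\Gamma_F$, we set $\tau_{\rm int}(F)=\sum_{k\ge0}\Gamma_F(k)$, expressed in sweeps. In random order, $k$ counts single updates and the sum is divided by $3n/2$.

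## 3. Improved estimators

Attach to each leg a second spin $\sigma=\pm$, quantized along the field. Choose the basis so that $\sigma^z=2(-1)^xS^1$ and $\sigma^x=2(-1)^xS^3$. The singlet is then proportional to $|\phi\rangle=|{++}\rangle+|{--}\rangle$.

Write $q=\sin2\theta$ with $0\le\theta\le\pi/4$. Let $u=(\cos\theta,\sin\theta)$ on even sites and $u=(\sin\theta,\cos\theta)$ on odd sites, and define

$$
G_p=1+b_p|\phi\rangle\langle\phi|,\qquad U_l=1+t_l|u\rangle\langle u|. \tag{3.1}
$$

Expand the trace of the time-ordered product of these matrices, identifying their second terms with bars and cuts. A closed loop gives 2. An open string gives the overlap of its end vectors, which is $q$ for a meron and 1 otherwise. The trace is therefore $Z_q$. All terms are nonnegative, so they define a joint law $\mathbb P$ of $(\sigma,\omega)$ with marginal $\pi$.

Up to constant factors, $G_p=\exp(-\epsilon_pJ_p\vec S_x\cdot\vec S_y)$ and

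$$
U_l=\exp\left\{\ln(1+t_l)\left[\sqrt{1-q^2}\,S_x^1+q(-1)^xS_x^3\right]\right\}. \tag{3.2}
$$

So the reweighted ensemble is the AFH model in a uniform field $B\sqrt{1-q^2}$ and a perpendicular staggered field $qB$.

For a cluster $\gamma$, let $W(\gamma)=(2L_t)^{-1}\sum_{\text{legs of }\gamma}(-1)^x$. For a closed loop this is the temporal winding number. Define

$$
\Phi(\omega)=\frac12\sum_{\gamma\text{ with two even ends}}W(\gamma)-\frac12\sum_{\gamma\text{ with two odd ends}}W(\gamma). \tag{3.3}
$$

Conditioning on $\mathcal N=0$ amounts to setting $q=0$. Even cuts then force $\sigma=+$, odd cuts force $\sigma=-$, and closed loops carry independent uniform signs. The conserved magnetization is

$$
M=\Phi+\frac12\sum_{\gamma\text{ closed}}\sigma(\gamma)W(\gamma). \tag{3.4}
$$

This recovers the estimator $\langle M\rangle=\langle\delta_{\mathcal N,0}\Phi\rangle/\langle\delta_{\mathcal N,0}\rangle$ of [2]. Its statistical error is governed by $F_M=\delta_{\mathcal N,0}(\Phi-\langle M\rangle)$. We next bound its denominator.

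**Proposition 1.** *For the symmetric order and either placement of the field,*

$$
\pi(\mathcal N=0)=Z_0/Z_q\ge e^{-3q\beta BV}. \tag{3.5}
$$

*If $q\le q_0:=1/(10\beta BV)$, then $\pi(\mathcal N=0)>0.7$ and $\langle\mathcal N\rangle\le(q/q_0)^2$.*

*Proof.* Matrix inequalities in this proof are entrywise. Since $\sin^2\theta\le q^2/2$,

$$
U_l(q)\le e^{t_lq^2/2}\,U_l(0)\,e^{t_lq\sigma^x/2}.
$$

Also $\sigma^xU_l(0)\le(1+t_l)U_l(0)\sigma^x$.

On a plaquette, $X_p=\sigma_1^x+\sigma_2^x=|\psi\rangle\langle\phi|+|\phi\rangle\langle\psi|$, where $|\psi\rangle=|{+-}\rangle+|{-+}\rangle$. Hence

$$
X_pG_p\le(1+2b_p)X_p\le e^{\epsilon_pJ}G_pX_p.
$$

Put $X=\sum_x\sigma^x_x$. For a nonnegative matrix $A$, the inequality $XA\le\kappa AX$ implies $e^{hX}A\le Ae^{\kappa hX}$ for $h\ge0$, term by term. We can thus move all factors $e^{hX}$ to the end of the Trotter step. This multiplies each $h$ by at most $e^{\epsilon(DJ+B)}\le2$.

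Let $T_q$ be the matrix of one step, begun in the middle of layer 1. Let $\bar t\le\epsilon B/\ln2$ be the sum of the $t_l$ on one site during a step. We have shown

$$
T_q\le e^{V\bar tq^2/2}\,T_0\,e^{\bar tqX}.
$$

For the symmetric order, $T_0$ is positive definite, because the uniform field commutes with all layers. Hölder's inequality for traces and $\|X\|=V$ give

$$
Z_q=\operatorname{Tr}T_q^N\le e^{NV\bar t(q^2/2+q)}\operatorname{Tr}T_0^N\le e^{3q\beta BV}Z_0.
$$

Finally, write $Z_q=\sum_jz_jq^{2j}$ with $z_j\ge0$. We have $jx^j\le x$ for $x=(q/2q_0)^2\le1/4$. Therefore

$$
\langle\mathcal N\rangle\le2x\,(Z_{2q_0}-Z_0)/Z_0\le2x(e^{0.6}-1)\le(q/q_0)^2.\qquad\blacksquare
$$

## 4. Analytical results

For a function $F(\omega)$, let $\mathcal M(F)=\sum_i\langle F,(1-P_i)F\rangle_\nu$ be the Dirichlet form of the updates.

**Theorem 1.** *For every lattice, order of layers and placement of the field in section 2, and every $0<q\le1$,*

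$$
\operatorname{Var}_\pi F\le K\,\mathcal M(F),\qquad K=\frac{16000}{(qt_*)^2}. \tag{4.1}
$$

*The relaxation time and every $\tau_{\rm int}(F)$ are at most $K$ sweeps in random order, and at most $5n^2K$ sweeps in fixed order.*

For the spread field at fixed $\epsilon$, the constant $K$ depends on neither $V$ nor $\beta$. The sliced field with fixed order is the algorithm of [2, 3].

We prove the theorem in sections 4.1–4.4. We may assume all $b_p>0$, since zero couplings follow by continuity.

### 4.1. A reference form

Write $\nabla_iF(\omega)=F(\omega+i)-F(\omega)$ and define

$$
\mathcal E_l=\sum_{\omega\not\ni l}\pi(\omega+l)(\nabla_lF)^2,\qquad
\mathcal E_p=\sum_{\omega\not\ni p}\min\{b_p\pi(\omega),\pi(\omega+p)\}(\nabla_pF)^2.
$$

Put $\mathcal E=\sum_i\mathcal E_i$. We claim that

$$
\mathcal E\le3\mathcal M. \tag{4.2}
$$

At a cut, the two spins $s$ agree with probability at least $1/2$. Removal is then proposed with probability $2/(2+t_l)\ge2/3$ and is always accepted. The stationary flow between $\omega+l$ and $\omega$ is thus at least $\pi(\omega+l)/3$.

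At a plaquette, at least half of the spin configurations compatible with either break-up are compatible with both. Each of these carries the flow $\min\{b_p\nu(s,\omega),\nu(s,\omega+p)\}/(1+b_p)$. Summing over $s$ and using $2(1+b_p)\le3$ proves (4.2).

### 4.2. A gas with soft exclusion

In this subsection and the next, suppose that all $t_l$ lie in $[t_*,1]$. Put $\Lambda=16/(qt_*)^2$.

Orient even time lines upwards and odd ones downwards. Each plaquette has two incoming and two outgoing legs. Every link, and every pair formed by a break-up, consists of one incoming and one outgoing leg.

Place a particle on an incoming leg if $\sigma=+$, and on an outgoing leg if $\sigma=-$. Such a pair of legs has equal spins precisely when it holds one particle. Let $\eta$ be the set of particles and $\mu$ its law under $\mathbb P$.

Each plaquette holds two particles, say on legs $h$ and $a$. Summing over its break-up gives the weight

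$$
A_p(h,a)=\begin{cases}1+b_p&\text{if both break-ups are allowed},\\ 1&\text{if only the time-like break-up is allowed},\\ b_p&\text{if only the bar is allowed}.\end{cases}
$$

The three cases correspond to the three pairings of four legs. With zero diagonal, the matrix $A_p$ has eigenvalues $2+2b_p,\ 0,\ -2b_p,\ -2$. Exactly one is positive.

By (3.1), an empty or doubly occupied link has weight $qt_l/2$. A singly occupied link has weight between 1 and 2. Let $y_h$ be the weight when only leg $h$ is occupied, divided by $qt_l/2$. For a link with legs $h,h'$, put $r_l=y_hy_{h'}$. Then $1\le y_h\le\sqrt\Lambda$ and

$$
\mu(\eta)\propto\prod_pA_p\ \prod_{h\in\eta}y_h\prod_{l\text{ doubly occupied}}r_l^{-1}. \tag{4.3}
$$

For $a\in\eta$, set $r_a=r_l$ if $a$ lies on a doubly occupied link $l$, and $r_a=1$ otherwise. For $\rho=\eta-a$, set $c(\rho,a)=\mu(\eta)r_a$. The factor $r_a$ cancels the penalty involving $a$. So if $h$ is the remaining particle in the plaquette $p$ of $a$,

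$$
c(\rho,a)=\text{const}(\rho)\,A_p(h,a)\,y_a. \tag{4.4}
$$

For a function $g(\eta)$, let $\bar g(\rho)$ be the mean of $g(\rho+a)$ with weights $c(\rho,a)$.

The next lemma is a version of the soft-intersection inequality of [11], proved by the same integrated Bochner method. The role of the single positive eigenvalue comes from [15]. We give a full proof of the form we need.

**Lemma 1.** *For every $g$,*

$$
\operatorname{Var}_\mu g\le\mathcal D(g):=\sum_{\rho,a}c(\rho,a)\,[g(\rho+a)-\bar g(\rho)]^2.
$$

*Proof.* Put $\Delta_a=g(\eta)-\bar g(\eta-a)$ and $Lg(\eta)=\sum_{a\in\eta}r_a\Delta_a$. The operator $L$ is self-adjoint on $L^2(\mu)$, and

$$
\langle g,Lg\rangle=\mathcal D(g)=\sum_\eta\mu(\eta)\sum_{a\in\eta}r_a\Delta_a^2.
$$

Moves of single particles connect all states, so the kernel of $L$ consists of the constants. It suffices to show $\|Lg\|^2\ge\mathcal D(g)$, since every nonzero eigenvalue is then at least 1.

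Expand $(Lg)^2$. For two particles on one link, use $r_l^2(\Delta_a+\Delta_{a'})^2\ge r_l(\Delta_a+\Delta_{a'})^2$. This gives

$$
\|Lg\|^2\ge\mathcal D(g)+\sum_\eta\mu(\eta)\sum_{a\ne a'}R_{aa'}\Delta_a\Delta_{a'}, \tag{4.5}
$$

where $R_{aa'}=r_l$ if $a,a'$ share the link $l$, and $R_{aa'}=r_ar_{a'}$ otherwise.

Group the last sum by $\zeta=\eta-a-a'$, and put $Q(a,a')=\mu(\zeta+a+a')R_{aa'}$. The factor $R$ cancels exactly the penalties involving $a$ or $a'$. There are two cases.

- If both particles were removed from one plaquette, then $Q(a,a')\propto y_aA_p(a,a')y_{a'}$.
- Otherwise $Q$ has two zero diagonal blocks and off-diagonal blocks of rank one.

In both cases $Q$ has exactly one positive eigenvalue.

Write $v_a=\bar g(\zeta+a)$ and $g=g(\zeta+a+a')$. For fixed $a$, the weights $Q(a,a')$ are proportional to $c(\zeta+a,a')$. Hence $\sum_{a'}Q(a,a')(g-v_a)=0$. Now use the identity

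$$
(g-v_a)(g-v_{a'})=(g-v_a-v_{a'})^2+(g-v_a)v_a+(g-v_{a'})v_{a'}-v_av_{a'}.
$$

The two middle terms sum to zero against $Q$, so the contribution of $\zeta$ is at least $-v^TQv$.

Subtracting a constant from $g$ leaves this contribution unchanged, so we may arrange $\mathbf 1^TQv=0$. Since $\mathbf 1^TQ\mathbf 1>0$ and $Q$ has only one positive eigenvalue, $v^TQv\le0$. The last sum in (4.5) is therefore nonnegative. $\blacksquare$

### 4.3. Return to the break-ups

For $F(\omega)$, put $g(\eta)=\mathbb E[F\mid\eta]$. Then

$$
\operatorname{Var}_\pi F=\mathbb E\operatorname{Var}(F\mid\eta)+\operatorname{Var}_\mu g. \tag{4.6}
$$

Given $\eta$, the break-ups are independent. The Efron–Stein inequality [16] bounds the first term by a sum of one-variable variances. Suppose both choices at $i$ are allowed, and write $\mathbb P_0=\mathbb P(\eta,\omega)$ and $\mathbb P_1=\mathbb P(\eta,\omega+i)$. The coefficient of $(\nabla_iF)^2$ is $\mathbb P_0\mathbb P_1/(\mathbb P_0+\mathbb P_1)\le\mathbb P_1$. For a plaquette we also have $\mathbb P_1=b_p\mathbb P_0$. Summing over $\eta$ gives

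$$
\mathbb E\operatorname{Var}(F\mid\eta)\le\mathcal E. \tag{4.7}
$$

To bound the second term, let $F_p(\omega)$ be the value of $F$ after removing any cuts on the four links of $p$. Remove them one at a time. By (2.4), the mean square of the $j$-th increment is at most $2^{j-1}\mathcal E_{l_j}$. The Cauchy–Schwarz inequality with weights $1,2,4,8$ gives

$$
\mathbb E(F-F_p)^2\le15\sum_{l\text{ at }p}\mathcal E_l. \tag{4.8}
$$

Fix $\rho$ with a particle missing from $p$, and write $b=b_p$. Call its three free legs $a_*,a_0,a_1$, according as the resulting plaquette weight is $1+b$, $1$ or $b$. From (4.4) and the bounds on $y_h$,

$$
c(\rho,a)\le\Lambda\mu(\rho+a),\qquad c(\rho,a_j)\le\Lambda\,\mu(\rho+a_*)\frac{b^j}{1+b}\quad(j=0,1). \tag{4.9}
$$

The second bound uses $c(\rho,a_*)\le\mu(\rho+a_*)y_{a_*}y_{h'}$, where $h'$ is the other leg on the link of $a_*$.

Let $\xi$ denote the break-ups outside $p$ and its four links. Its conditional law given $\rho+a$ does not depend on $a$. Let $F_p^0(\xi)$ and $F_p^1(\xi)$ be the values of $F_p$ without and with a bar at $p$, and let $f_0,f_1$ be their conditional means. Then

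$$
\mathbb E[F_p\mid\rho+a_j]=f_j,\qquad \mathbb E[F_p\mid\rho+a_*]=f_*:=\frac{f_0+bf_1}{1+b}.
$$

Replacing $\bar g(\rho)$ by $f_*$ can only increase $\mathcal D(g)$. Splitting $F=(F-F_p)+F_p$ gives $\mathcal D(g)\le2\mathcal D_1+2\mathcal D_2$, with

$$
\mathcal D_1=\sum_{\rho,a}c(\rho,a)\,\mathbb E[F-F_p\mid\rho+a]^2,\qquad
\mathcal D_2=\sum_\rho\sum_{j=0,1}c(\rho,a_j)(f_j-f_*)^2.
$$

Each $\eta$ arises from two configurations $\rho$ per plaquette, and each link meets two plaquettes. Jensen's inequality, (4.8) and (4.9) therefore yield

$$
\mathcal D_1\le2\Lambda\sum_p\mathbb E(F-F_p)^2\le60\Lambda\sum_l\mathcal E_l.
$$

For $\mathcal D_2$, (4.9) gives

$$
\sum_jc(\rho,a_j)(f_j-f_*)^2\le\Lambda\,\mu(\rho+a_*)\frac{b}{(1+b)^2}(f_1-f_0)^2.
$$

Let $I_p$ be the event that $\eta$ allows both break-ups at $p$. Applying Jensen's inequality again,

$$
\mathcal D_2\le2\Lambda\sum_p\sum_\xi\frac{b_p}{1+b_p}\,\mathbb P(I_p,\xi)\,(F_p^1-F_p^0)^2.
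$$

On $I_p$ a bar has conditional probability $b_p/(1+b_p)$. Hence

$$
\frac{b_p}{1+b_p}\mathbb P(I_p,\xi)=\mathbb P(I_p,\xi,p\in\omega)=b_p\,\mathbb P(I_p,\xi,p\notin\omega).
$$

Drop the event $I_p$ in the last two expressions, and sum over the four links using (2.4). The result is at most $16\min\{b_p\pi(\xi),\pi(\xi+p)\}$, where the four links are now uncut. Thus $\mathcal D_2\le32\Lambda\sum_p\mathcal E_p$.

Together with Lemma 1, (4.6) and (4.7), this proves

$$
\operatorname{Var}_\pi F\le(1+120\Lambda)\,\mathcal E\le\frac{1936}{(qt_*)^2}\,\mathcal E. \tag{4.10}
$$

### 4.4. Sliced field and sweeps

For the sliced field, define an auxiliary ensemble $\tilde\pi$ by replacing each $t_l=0$ with $1/n$. Extend $F$ so that it ignores the added cuts.

Since $\pi(\omega)=(\tilde Z/Z)\tilde\pi(\omega)$ on configurations without added cuts, $\operatorname{Var}_\pi F\le(\tilde Z/Z)\operatorname{Var}_{\tilde\pi}F$. By (2.4), summing over the added cuts multiplies any unnormalized weight by at most $(1+1/n)^n\le e$. Hence $\tilde{\mathcal E}\le e(Z/\tilde Z)\mathcal E$.

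So (4.10) holds for the sliced field with an extra factor $e$. Now (4.2) and $3e\cdot1936<16000$ give (4.1).

In random order, $\omega$ is a reversible Markov chain with nonnegative spectrum. Its Dirichlet form is $\mathcal M/m$, where $m=3n/2$. Its spectral gap is therefore at least $1/(mK)$, which gives $K$ sweeps.

For fixed order we use a telescoping argument, as in the comparison of scan orders in [17]. Take $F$ of mean zero and put

$$
F_0=F,\qquad F_j=P_jF_{j-1},\qquad d_j=\langle F_{j-1},(1-P_j)F_{j-1}\rangle.
$$

Since $0\le P_j\le1$,

$$
\|F_j-F_{j-1}\|^2\le d_j\le\|F_{j-1}\|^2-\|F_j\|^2.
$$

The triangle inequality gives $\langle F,(1-P_j)F\rangle^{1/2}\le\sum_{k\le j}\sqrt{d_k}$. Consequently

$$
\mathcal M(F)\le m^2\left(\|F\|^2-\|F_m\|^2\right).
$$

The cluster flips act as the orthogonal projection onto functions of $\omega$. By (4.1), one sweep thus contracts mean-zero functions by a factor at most $1-1/(2m^2K)$. As $2m^2\le5n^2$, Theorem 1 follows. $\blacksquare$

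**Corollary 1.** *Take the symmetric order and $q=q_0$. The relaxation time is at most*

$$
\bar\tau=\begin{cases}1.6\times10^6\,n^2&\text{(spread field, random order)},\\ 8\times10^6\,n^4(\beta BV)^2&\text{(sliced field, fixed order)}.\end{cases}
$$

*Starting without bars or cuts, $O(\bar\tau(n+\delta^{-2}))$ sweeps give $\langle M\rangle/V$ to within $\delta$ with probability at least $3/4$. Each sweep costs $O(n^2)$ operations.*

*Proof.* Insert $q_0$ in Theorem 1, using $q_0t\ge1/(10n)$ for the spread field.

The empty configuration has weight $2^V$. Bounding the trace by operator norms gives $Z_q\le2^V\prod_l(1+t_l)\prod_p(1+2b_p)\le2^{V+n}$. The empty configuration thus has probability at least $2^{-n}$, and $O(n\bar\tau)$ sweeps suffice for thermalization.

Since $|F_M|\le V$ and $\pi(\mathcal N=0)>0.7$, Chebyshev's inequality applied to $F_M$ and $\delta_{\mathcal N,0}$ gives the stated accuracy. Each update traces at most two clusters, at cost $O(n)$. $\blacksquare$

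### 4.5. Lower bound and critical fields

We now show that the slowing down at small $q$ is real. The method is the test-function argument of Li and Sokal [18].

**Theorem 2.** *For the spread field in random order, with $\beta B\ge2$ and $0\le q\le1$,*

$$
\tau_{\rm int}(F_M)\ \ge\ \frac{\pi(\mathcal N=0)\left[\operatorname{Var}M-\tfrac12Ve^{-\beta B}\right]}{3072\,\langle\mathcal N\rangle/(t\beta B)^2+8n\,e^{-\beta B}}, \tag{4.11}
$$

*where $\operatorname{Var}M$ is the physical variance of the magnetization.*

*Proof.* Let $\mathcal L$ be the operator of the form $\mathcal M$. Then $\tau_{\rm int}(F_M)=\langle F_M,\mathcal L^{-1}F_M\rangle/\operatorname{Var}F_M$. Moreover,

$$
\langle F_M,\Phi\rangle=\operatorname{Var}F_M=\pi(\mathcal N=0)\operatorname{Var}(\Phi\mid\mathcal N=0).
$$

The Cauchy–Schwarz inequality gives

$$
\tau_{\rm int}(F_M)\ge\pi(\mathcal N=0)\operatorname{Var}(\Phi\mid\mathcal N=0)\big/\mathcal M(\Phi). \tag{4.12}
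$$

*Closed loops.* Condition on the bars, and consider one of the loops they form, with winding number $W\ne0$. In every slice it contains at least $|W|$ links of one fixed sublattice. Leaving it uncut has weight 2. Cutting it only on that sublattice has total weight at least $e^{\beta B|W|}-1$.

The loop is therefore uncut with probability at most $2e^{-\beta B|W|}$. For every leg $h$ and every $q$, this implies

$$
\mathbb E\left[W^2\,\mathbf 1(h\text{ lies on a closed cluster})\right]\le2e^{-\beta B}. \tag{4.13}
$$

Each winding loop meets a given slice of $V$ links. By (3.4) and (4.13),

$$
\operatorname{Var}(\Phi\mid\mathcal N=0)\ge\operatorname{Var}M-\tfrac12Ve^{-\beta B}.
$$

*Merons.* Suppose a meron contains $k$ uncut even links. Cutting any subset of them preserves $\mathcal N$ and $C$, and leaves a shorter meron at the same odd end. Given $k$ and this shorter meron, the operation can be undone uniquely.

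The expected number of merons with $k$ uncut even links is thus at most $(1+t)^{-k}\langle\mathcal N\rangle$. The same holds for odd links. A meron has $|\gamma|=2(k_{\rm even}+k_{\rm odd}+1)$ legs, so

$$
\mathbb E\sum_{\rm merons}|\gamma|^3\le64\,\langle\mathcal N\rangle\sum_{k\ge0}\frac{(k+1)^3}{(1+t)^k}\le\frac{6144\,\langle\mathcal N\rangle}{t^4}. \tag{4.14}
$$

*One update.* Put $Y(\gamma)=|\gamma|/(2L_t)$ for merons, $Y(\gamma)=|W(\gamma)|$ for closed loops, and $Y(\gamma)=0$ otherwise. Let $Y_i$ be the sum of $Y$ over the at most two clusters touching $i$. An update $\omega\to\omega'$ at $i$ preserves the union of these clusters. We claim

$$
2|\Phi(\omega')-\Phi(\omega)|\le Y_i(\omega)+Y_i(\omega').
$$

Suppose first that no string with two odd ends touches $i$, before or after the update. The local contribution to $2\Phi$ is then $W$ of the union minus the $W$ of its merons and closed loops, and the claim follows. The same argument applies, with reversed sign, if no string with two even ends touches $i$.

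If both types occur, the update converts one string of each type into two merons, or the reverse. The merons then cover the whole union, and the claim holds again.

Squaring and using stationarity gives $\mathcal M(\Phi)\le\frac12\sum_i\mathbb E\,Y_i^2$. A cluster touches at most $2|\gamma|$ plaquettes and links. With (4.13), (4.14) and $tL_t\ge\beta B$, we obtain

$$
\mathcal M(\Phi)\le2\,\mathbb E\sum_\gamma|\gamma|\,Y(\gamma)^2\le\frac{3072\,\langle\mathcal N\rangle}{(t\beta B)^2}+8n\,e^{-\beta B}.
$$

Inserting this in (4.12) proves (4.11). $\blacksquare$

**Corollary 2.** *Fix the lattice, equal couplings $J_{xy}=J$, and $\epsilon$. Use the symmetric order of layers, the spread field and random updates, at $B=B_{\rm c}=DJ$. There are constants $c_1,c_2>0$, independent of $\beta$ and $q$, such that for large $\beta$ and $0\le q\le q_0$,*

$$
\frac{c_1}{q^2+\beta e^{-\beta B}}\le\tau_{\rm int}(F_M)\le\frac{c_2}{q^2}. \tag{4.15}
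$$

*Among all $q$ with $\langle\mathcal N\rangle\le1$, the smallest $\tau_{\rm int}(F_M)$ is of order $\beta^2$, and $q_0$ attains this order.*

*Proof.* Normalize $T_0$ so that the polarized state has eigenvalue 1. In the sector with $j$ reversed spins, the exchange layers of one step have norm at most $e^{\epsilon DJj}$, and the field contributes $e^{-\epsilon Bj}$. At $B_{\rm c}$ we thus have $\|T_0\|\le1$ and $\operatorname{Tr}T_0^N\le2^V$.

The staggered one-magnon state is a sum of singlets on the bonds of each matching, so it also has eigenvalue 1. Both $M=V/2$ and $M=V/2-1$ therefore have probability at least $2^{-V}$. This gives $\operatorname{Var}M\ge2^{-V-1}$.

Here $t$ is fixed and $n\propto\beta$, so (4.15) follows from Proposition 1 and Theorems 1 and 2. Finally, $\langle\mathcal N\rangle\le1$ implies $\pi(\mathcal N=0)\ge1/2$, because $\mathcal N$ is even. Then (4.11) is at least a constant times $\beta^2$, while $q_0$ gives $O(\beta^2)$ by (4.15). $\blacksquare$

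At $q=0$, equation (4.15) gives $\tau_{\rm int}\ge c_1e^{\beta B}/\beta$. Simulating the zero-meron sector alone thus suffers the exponential slowing down found for the loop algorithm in [5].

## 5. Conclusions

We have replaced the measured autocorrelation time of [3] by bounds that hold on every bipartite lattice. With $q$ of order $1/(\beta BV)$ and a symmetric Trotter order, the MCA solves the sign problem of the AFH model in a field in polynomial time, including thermalization. Occasional merons, which [2, 3] found helpful in practice, are necessary at the critical field. There the autocorrelation time follows the sharp law $q^{-2}$ down to exponentially small $q$.

Several limitations remain.

- The constants are too large for a numerical comparison with [3].
- The bound $K$ grows as $\epsilon^{-2}$, so it does not cover continuous time directly.
- The lower bounds are proved for the spread field in random order. We do not claim that the extra powers of $n$ for the other variants are necessary.
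- Theorem 1 covers the Trotter orders of [3] in both dimensions. Proposition 1 covers their chain, but requires the symmetric order on the square lattice.
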